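\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Nq}{{\mathbb N}^{(\theta)}}
\newcommand{\rZ}{{\mathbf Z}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\title[Total length of a genealogical tree]{A short proof of the
  asymptotics of the total length of the genealogical tree for a
  stationary branching population}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Individuals are sampled one after the other from a stationary
  population driven by a quadratic continuous state branching process
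  with immigration. Abraham and Delmas (2021) showed that the length of
  the genealogical tree of the first $n$ individuals, centered by its
  mean given the population size, converges a.s.~and in $L^2$ to the
  compensated length of Bi and Delmas (2016). They also gave the
  asymptotics of this mean. We give a short proof of the whole
  statement, starting from the definition of the model. At a fixed time
  in the past, the ancestors of the sample are described by a P\'olya
  urn. Doob's inequality controls their number uniformly in $n$, and
  dominated convergence then gives both modes of convergence and the
  limit.
\end{abstract}

\maketitle

\section{Introduction}

A large population whose members reproduce independently is commonly
modeled by a continuous state branching (CB) process, and its genealogy
by a continuum random tree (CRT), see Duquesne and Le Gall
\cite{dlg02,dlg05}. This paper deals with the sub-critical quadratic
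branching mechanism:
\[
\psi(\lambda)=\beta\lambda^2+2\beta\theta\lambda,
\quad\text{with } \beta>0 \text{ and } \theta>0.
\]
Adding an immortal individual prevents extinction and leads to a
stationary process $(Z_t, t\in\R)$ of population sizes, which was
studied by Chen and Delmas \cite{cd}. By stationarity, it is enough to
look at the population alive at time $0$.
\medskip

The genealogical tree of this population has infinite length, and it can
be approximated in two ways. Let $M_s$ be the number of ancestors at
time $-s$ of the whole population, and let $M^{(n)}_s$ be the number of
ancestors at time $-s$ of the first $n$ individuals of a uniform sample.
The immortal individual is counted in neither. The lengths of the tree
cut at time $-\varepsilon$ and of the tree of the sample are:
\begin{equation}
  \label{eq:lengths}
L_\varepsilon=\int_\varepsilon^\infty M_s\, ds
\quad\text{and}\quad
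\Lambda_n=\int_0^\infty M^{(n)}_s\, ds.
\end{equation}
Bi and Delmas \cite{bd} proved that
$L_\varepsilon-\E[L_\varepsilon|Z_0]$ has an a.s.~limit $\cl$ as
$\varepsilon$ decreases to $0$. The next result is due to Abraham and
Delmas \cite[Theorem 5.1]{ad}. We prove it, with explicit constants, as
Theorem \ref{theo:main} below.

\begin{theoA}
  \label{theo:A}
  As $n$ goes to infinity, $\Lambda_n-\E[\Lambda_n|Z_0]$ tends to $\cl$
  a.s.~and in $L^2$. Moreover:
\[
\E[\Lambda_n|Z_0]=\frac{Z_0}{\beta}\log\left(\frac{n}{2\theta Z_0}\right)+R_n,
\]
  where $R_n=O(n^{-1}\log(n))$ a.s.~and $\E[|R_n|]=O(n^{-1}\log(n))$.
\end{theoA}

The proof in \cite{ad}, which is the only one we know of, first codes
the whole genealogy by a Poisson point measure. This is the ancestral
process of Aldous and Popovic \cite{ap}, extended to $\theta>0$. The
first and second moments of $\Lambda_n$ and $L_\varepsilon$, and their
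mixed moment, are then expanded far enough for the leading terms to
cancel in the second moment of $\Lambda_n-L_{Z_0/(n\beta)}$. The
conclusion uses the Borel--Cantelli lemma along the cubes, an
interpolation between cubes, and the convergence theorem of \cite{bd}.

Our proof looks at only one time $-s$ at once and needs no such
cancellation. It rests on the inequality, see Proposition
\ref{prop:max}:
\begin{equation}
  \label{eq:key}
\Big\|\sup_{n\geq 1}\big|M^{(n)}_s-\E[M^{(n)}_s|Z_0]\big|\Big\|_2
\leq 6\sqrt{\E[M_s]}.
\end{equation}
The mean $\E[M_s]$ is of order $1/s$ near $0$, which is why the length
diverges, but its square root is integrable on $(0,+\infty)$. So, after
centering, one can let $n$ go to infinity under the integral sign in
\eqref{eq:lengths}. The expansion of $\E[\Lambda_n|Z_0]$ comes from two
applications of Jensen's inequality. No result of \cite{ad} or \cite{bd}
is used, and the existence of $\cl$ is obtained along the way. In
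particular, the ancestral process and the simulation procedures of
\cite{ad} play no role, and we do not revisit them.
\medskip

The distributions that we use at a fixed time are not new. The Poisson
law of $M_s$ given $Z_{-s}$ is in \cite{cd}, its Poisson law given $Z_0$
is in \cite{bd}, and Lemma \ref{lem:families} could also be read off
from the ancestral process of \cite{ad}. Dirichlet family frequencies
and the resulting number of ancestors of a sample are classical for the
coalescent, see Kingman \cite{k} and Saunders, Tavar\'e and Watterson
\cite{stw}. Burden and Griffiths \cite[Lemma 1]{bg} obtain them for a
Feller diffusion from the exponential law of the family sizes, as we do.
For Kingman's coalescent, Pfaffelhuber, Wakolbinger and Weisshaupt
\cite[Proposition 3.1]{pww} prove the $L^2$ analogue of Theorem
\ref{theo:A} by comparing the number of lines of the sample with that of
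the full tree. What we add is the bound \eqref{eq:key}, uniform in the
sample size, and its use as a domination.
\medskip

Section \ref{sec:notations} defines the model and states the two
standard properties of the Brownian CRT that we quote. Inequality
\eqref{eq:key} is proved in Section \ref{sec:ancestors}, and Theorem
\ref{theo:A} in Section \ref{sec:length}.

\section{Notations}
\label{sec:notations}

We write $\Gamma(k,r)$ for the gamma distribution with shape $k$ and
rate $r$, and $\nu(1)$ for the total mass of a measure $\nu$. For $h>0$,
let:
\begin{equation}
  \label{eq:cq}
c(h)=\frac{2\theta}{\expp{2\beta\theta h}-1}
\quad\text{and}\quad q(h)=c(h)+2\theta,
\quad\text{so that}\quad c'=q'=-\beta c q.
\end{equation}

\subsection{The Brownian CRT}

Let $\Nq$ be the excursion measure of the CRT $\tau$ with branching
mechanism $\psi$. This tree is coded by an excursion above its minimum
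of the process $(\sqrt{2/\beta}\,B_t-2\theta t, t\geq 0)$, where $B$ is
a standard Brownian motion. We denote by $H$ the height of $\tau$ and by
$\ell_h$ its local time measure at level $h$, with $\ell_h=0$ for
$h\leq 0$. The following properties hold for each $h>0$, see
\cite[Section 1.4]{dlg02} and \cite[Theorem 4.2]{dlg05}.

\begin{itemize}
\item[(i)] \textbf{Mass at a given level.} We have $\Nq[H\geq h]=c(h)$
  and:
\[
\Nq\left[1-\expp{-\lambda \ell_h(1)}\right]
=\frac{\lambda c(h)}{\lambda+q(h)}, \quad \lambda\geq 0.
\]
  Thus, under $\Nq[\,\cdot\,|H\geq h]$, the mass $\ell_h(1)$ is
  exponential with rate $q(h)$.

\item[(ii)] \textbf{Branching property.} Under $\Nq[\,\cdot\,|H\geq h]$
  and given the part of $\tau$ below level $h$, the sub-trees above
  level $h$ are the atoms of a Poisson point measure with intensity
  $\ell_h(1)\,\Nq$.
\end{itemize}

The sub-trees in (ii) correspond to the excursions above $h$ of the
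coding path. Hence, for $r>0$, the measure $\ell_{h+r}$ is the sum of
their local time measures at level $r$. Their roots are distinct,
because a.e.~the path has no local minimum with the given value $h$.

\subsection{The Brownian forest and the sample}

Let $\sum_{i\in I}\delta_{(h_i,\tau_i)}$ be a Poisson point measure with
intensity $2\beta\, dh\,\Nq[d\tau]$, where $h$ ranges over $\R$. The
immortal individual is represented by a copy of $\R$, called the spine,
on which $\tau_i$ is grafted at $h_i$. A vertex at height $r$ in
$\tau_i$ is alive at time $h_i+r$. With $\ell^{(i)}_h$ the local time
measures of $\tau_i$, the population at time $t$ and its size are:
\[
\rZ_t=\sum_{i\in I}\ell^{(i)}_{t-h_i}
\quad\text{and}\quad Z_t=\rZ_t(1).
\]
By \eqref{eq:cq}, the function $\log(1+\lambda/q)$ vanishes at $0+$ and
has derivative $\beta\lambda c/(\lambda+q)$. So (i) and the exponential
formula give, for $s\in(0,+\infty]$ and with $q(+\infty)=2\theta$:
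\begin{equation}
  \label{eq:gamma}
\E\Big[\exp\Big(-\lambda\!\!\sum_{h_i\geq t-s}\!\!\ell^{(i)}_{t-h_i}(1)\Big)\Big]
=\exp\Big(-2\beta\int_0^s\frac{\lambda c(r)}{\lambda+q(r)}\,dr\Big)
=\Big(1+\frac{\lambda}{q(s)}\Big)^{-2}.
\end{equation}
In particular, $Z_t$ has distribution $\Gamma(2,2\theta)$ and mean
$1/\theta$.

Given the forest, let $(X_k, k\geq 1)$ be independent with distribution
$\rZ_0/Z_0$. For $s>0$, let $M_s$ be the number of vertices outside the
spine which are alive at time $-s$ and have a descendant alive at time
$0$. Let $M^{(n)}_s$ be the number of those which have a descendant
among $X_1,\ldots,X_n$. (In \cite{ad} these numbers are denoted by
$M^0_{-s}$ and $M^{(n)}_{-s}$.) Both are non-increasing and
right-continuous in $s$, hence jointly measurable in $(s,\omega)$. The
lengths $L_\varepsilon$ and $\Lambda_n$ are defined by
\eqref{eq:lengths}.

\section{Ancestors at a fixed time}
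\label{sec:ancestors}

Throughout this section, $s>0$ is fixed.

\subsection{The families}

We split the population at time $0$ into families according to the
ancestor at time $-s$. The family of the immortal individual gets the
label $0$, and the others get the labels $1,\ldots,M_s$ in uniformly
random order. Let $Y_j$ be the $\rZ_0$-mass of family $j$, so that
$Z_0=Y_0+\cdots+Y_{M_s}$.

For an integer $m\geq 0$, let $\mathrm{Dir}_m$ be the Dirichlet
distribution with parameters $(2,1,\ldots,1)$ on the set of probability
vectors $(p_0,\ldots,p_m)$. Its density with respect to
$dp_1\cdots dp_m$ is $(m+1)!\,p_0$. For $m=0$, it is the point mass at
$p_0=1$.

\begin{lem}
  \label{lem:families}
  Given $Z_0$, the variable $M_s$ is Poisson with mean $Z_0c(s)$. Given
  $Z_0$ and $M_s=m$, the vector $(Y_0,\ldots,Y_m)/Z_0$ has distribution
  $\mathrm{Dir}_m$.
\end{lem}

\begin{proof}
  Write $c=c(s)$ and $q=q(s)$. By \eqref{eq:gamma}, $Y_0$ has
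  distribution $\Gamma(2,q)$. It is independent of the trees grafted
  before time $-s$. Apply (ii) to each of these trees: given $Z_{-s}$,
  their sub-trees above time $-s$ form a Poisson point measure with
  intensity $Z_{-s}\Nq$. The families $1,\ldots,M_s$ come from the
  sub-trees with height at least $s$. So, by (i), $M_s$ is Poisson with
  mean $cZ_{-s}$ given $Z_{-s}$, which yields:
\[
\P(M_s=m)=\int_0^\infty (2\theta)^2x\,\expp{-2\theta x}\,
\expp{-cx}\frac{(cx)^m}{m!}\,dx=(2\theta)^2\,\frac{(m+1)c^m}{q^{m+2}}\cdot
\]
  By (i) again, given $M_s=m$, the masses $Y_1,\ldots,Y_m$ are
  independent and exponential with rate $q$. Therefore, on the event
  $\{M_s=m\}$, the vector $(Y_0,\ldots,Y_m)$ has density:
\[
(2\theta)^2(m+1)\,c^m\,y_0\,\expp{-q(y_0+\cdots+y_m)}.
\]
  Set $z=y_0+\cdots+y_m$ and $y_j=zp_j$. The Jacobian is $z^m$, and
  $q=2\theta+c$. So the density in the variables $(z,p_1,\ldots,p_m)$
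  is:
\[
(2\theta)^2z\,\expp{-2\theta z}\;\times\;
\expp{-cz}\frac{(cz)^m}{m!}\;\times\;(m+1)!\,p_0.
\]
  The three factors are the $\Gamma(2,2\theta)$ density, the Poisson
  weight and the $\mathrm{Dir}_m$ density.
\end{proof}

\subsection{A lemma on P\'olya's urn}

For $n\geq 1$ and $x\geq 0$, let:
\[
f_n(x)=\frac{nx}{x+n+1}\cdot
\]
Since $f_n'(x)=n(n+1)/(x+n+1)^2$, the function $f_n$ is concave and
$1$-Lipschitz.

\begin{lem}
  \label{lem:urn}
  Let $P$ have distribution $\mathrm{Dir}_m$. Given $P$, let
  $(J_k,k\geq 1)$ be independent labels in $\{0,\ldots,m\}$ with
  distribution $P$. Let $K_n$ be the number of distinct non-zero labels
  among $J_1,\ldots,J_n$. Then:
\[
\E[K_n]=f_n(m)
\quad\text{and}\quad
\E\Big[\sup_{n\geq 1}\big(K_n-f_n(m)\big)^2\Big]\leq 16\,m.
\]
\end{lem}

\begin{proof}
  Set $K_0=0$. By Bayes' formula, $P$ is still Dirichlet given
  $J_1,\ldots,J_k$, each parameter being increased by the number of
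  occurrences of its label. The parameters then add up to $m+k+2$, and
  each of the $m-K_k$ unseen non-zero labels has parameter $1$. So,
  given $J_1,\ldots,J_k$, the increment $K_{k+1}-K_k$ is Bernoulli with
  mean:
\[
\pi_k=\frac{m-K_k}{m+k+2}\cdot
\]
  Let $A_n=\sum_{k=0}^{n-1}\pi_k$. Then $S_n=K_n-A_n$ defines a
  martingale with $S_0=0$, and:
\[
\E[S_n^2]=\sum_{k=0}^{n-1}\E[\pi_k(1-\pi_k)]\leq \E[A_n]=\E[K_n]\leq m.
\]
  The definition of $\pi_k$ can be rewritten as
  $(m+k+2)A_{k+1}-(m+k+1)A_k=m-S_k$. Summing over $k<n$ gives
  $(m+n+1)A_n=nm-(S_0+\cdots+S_{n-1})$, that is:
\begin{equation}
  \label{eq:urn}
K_n-f_n(m)=S_n-\frac{S_0+\cdots+S_{n-1}}{m+n+1}\cdot
\end{equation}
  The right-hand side of \eqref{eq:urn} has mean $0$, and its absolute
  value is at most $2\sup_k|S_k|$. Finally, $\E[\sup_k S_k^2]\leq 4m$ by
  Doob's inequality.
\end{proof}

\subsection{The ancestors of the sample}

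We set:
\[
\mu_s=Z_0c(s)
\quad\text{and}\quad
D_s=\sup_{n\geq 1}\big|M^{(n)}_s-\E[M^{(n)}_s|Z_0]\big|.
\]

\begin{prop}
  \label{prop:max}
  We have $\|D_s\|_2\leq 6\sqrt{c(s)/\theta}$ and, for all $n\geq 1$:
\begin{equation}
  \label{eq:jensen}
\frac{n\mu_s}{\mu_s+n+2}\leq \E[M^{(n)}_s|Z_0]\leq \frac{n\mu_s}{\mu_s+n+1}\cdot
\end{equation}
\end{prop}

\begin{proof}
  Given the labeled families, the $X_k$ fall independently in family $j$
  with probability $Y_j/Z_0$. So, by Lemma \ref{lem:families}, given
  $Z_0$ and $M_s=m$, the sequence $(M^{(n)}_s,n\geq 1)$ is distributed
  as the sequence $(K_n,n\geq 1)$ of Lemma \ref{lem:urn}. In particular:
\[
\E[M^{(n)}_s|Z_0]=\E[f_n(M_s)|Z_0]
=\mu_s\,\E\Big[\frac{n}{M_s+n+2}\,\Big|\,Z_0\Big],
\]
  where the second equality is the identity
  $\E[Ng(N)]=\mu\E[g(N+1)]$ for $N$ Poisson with mean $\mu$. Jensen's
  inequality, applied to the concave function $f_n$ and to the convex
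  function $x\mapsto n/(x+n+2)$, gives the two bounds in
  \eqref{eq:jensen}.

  Next, compare both $f_n(M_s)$ and $\E[f_n(M_s)|Z_0]$ with
  $f_n(\mu_s)$. As $f_n$ is $1$-Lipschitz, we get:
\[
D_s\leq \sup_{n\geq 1}\big|M^{(n)}_s-f_n(M_s)\big|
+|M_s-\mu_s|+\E\big[|M_s-\mu_s|\,\big|\,Z_0\big].
\]
  By Lemma \ref{lem:families},
  $\E[(M_s-\mu_s)^2]=\E[M_s]=c(s)/\theta$. So each of the last two terms
  has $L^2$ norm at most $\sqrt{c(s)/\theta}$. By Lemma \ref{lem:urn},
  the first one has $L^2$ norm at most $4\sqrt{c(s)/\theta}$.
\end{proof}

The proof expresses $\E[M^{(n)}_s|Z_0]$ as a continuous function of
$\mu_s$. We always use this version, which is jointly measurable in
$(s,\omega)$.

\section{Asymptotics of the total length}
\label{sec:length}

The following statement contains Theorem \ref{theo:A}.

\begin{theo}
  \label{theo:main}
  Let $\beta>0$ and $\theta>0$.
\begin{itemize}
\item[(a)] The integral
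\[
\cl=\int_0^\infty\big(M_s-Z_0c(s)\big)\,ds
\]
  is a.s.~absolutely convergent, and we have, a.s.~and in $L^2$:
\[
\lim_{n\rightarrow\infty}\big(\Lambda_n-\E[\Lambda_n|Z_0]\big)=\cl
=\lim_{\varepsilon\downarrow 0}\big(L_\varepsilon-\E[L_\varepsilon|Z_0]\big).
\]
\item[(b)] For all $n\geq 1$, the remainder
  $R_n=\E[\Lambda_n|Z_0]-\frac{Z_0}{\beta}\log\big(\frac{n}{2\theta Z_0}\big)$
  satisfies:
\[
|R_n|\leq \frac{(2\theta Z_0+3)^2}{2\beta\theta}\,\frac{1+\log(n)}{n}
\quad\text{and}\quad
\E[|R_n|]\leq \frac{27}{2\beta\theta}\,\frac{1+\log(n)}{n}\cdot
\]
\end{itemize}
\end{theo}

We begin with (b), which shows in particular that $\E[\Lambda_n|Z_0]$ is
finite.

\subsection{Proof of Theorem \ref{theo:main} (b)}

Let $a=2\theta Z_0$. For $b>0$, set:
\[
G(b)=\int_0^\infty\frac{dx}{(x+a)(x+b)},
\quad\text{so that}\quad (b-a)\,G(b)=\log(b/a).
\]
We integrate \eqref{eq:jensen} over $s>0$ with the change of variable
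$x=\mu_s$. By \eqref{eq:cq}, we have $ds=-Z_0\,dx/(\beta x(x+a))$, and
thus:
\begin{equation}
  \label{eq:sandwich}
nG(n+2)\leq \frac{\beta}{Z_0}\,\E[\Lambda_n|Z_0]\leq nG(n+1).
\end{equation}
Let $b\in\{n+1,n+2\}$. Cutting the integral at $x=n$ gives:
\[
nG(b)\leq \int_0^n\frac{dx}{x+a}+n\int_n^\infty\frac{dx}{x^2}
=\log\Big(1+\frac{n}{a}\Big)+1\leq \log(n)+\frac{1}{a}+1.
\]
Consequently:
\[
\Big|nG(b)-\log\Big(\frac{n}{a}\Big)\Big|
=\Big|\log\Big(\frac{b}{n}\Big)+(a+n-b)\,G(b)\Big|
\leq \frac{2}{n}+\frac{a+2}{n}\Big(\log(n)+\frac{1}{a}+1\Big).
\]
Since $Z_0/\beta=a/(2\beta\theta)$, it follows from \eqref{eq:sandwich}
that:
\[
2\beta\theta\, n\,|R_n|\leq 2a+(a+2)\big(a\log(n)+1+a\big)
\leq (a+3)^2\big(1+\log(n)\big).
\]
As $a$ has distribution $\Gamma(2,1)$, we have $\E[(a+3)^2]=27$.
\qed

\subsection{Proof of Theorem \ref{theo:main} (a)}

Let $D=\int_0^\infty D_s\,ds$. The function $c$ satisfies
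$c(s)\leq 1/(\beta s)$ and decays exponentially at infinity. So
Minkowski's integral inequality and Proposition \ref{prop:max} give:
\[
\|D\|_2\leq 6\int_0^\infty\sqrt{c(s)/\theta}\;ds<+\infty.
\]
In particular, $s\mapsto D_s$ is a.s.~integrable on $(0,+\infty)$. By
Fubini's theorem:
\begin{equation}
  \label{eq:centered}
\Lambda_n-\E[\Lambda_n|Z_0]
=\int_0^\infty\big(M^{(n)}_s-\E[M^{(n)}_s|Z_0]\big)\,ds.
\end{equation}

Fix $s>0$. By Lemma \ref{lem:families}, there are a.s.~finitely many
families and each has positive mass. Each is therefore eventually
sampled, so that a.s.~$M^{(n)}_s=M_s$ for large $n$. By
\eqref{eq:jensen}, $\E[M^{(n)}_s|Z_0]$ tends to $\mu_s$. Using Fubini's
theorem again, we deduce that a.s.~the integrand in \eqref{eq:centered}
tends to $M_s-\mu_s$ for a.e.~$s$. Its absolute value is at most $D_s$.
By dominated convergence, a.s.~the integral $\cl$ converges absolutely
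and is the limit of \eqref{eq:centered}.

By Lemma \ref{lem:families}, we also have:
\begin{equation}
  \label{eq:centered-L}
L_\varepsilon-\E[L_\varepsilon|Z_0]=\int_\varepsilon^\infty(M_s-\mu_s)\,ds,
\end{equation}
which tends a.s.~to $\cl$ by absolute convergence. Finally,
\eqref{eq:centered} and \eqref{eq:centered-L} are bounded in absolute
value by $D\in L^2$, so both limits hold in $L^2$ as well.
\qed

\begin{thebibliography}{10}

\bibitem{ad}
R.~Abraham and J.-F. Delmas.
\newblock Exact simulation of the genealogical tree for a stationary
  branching population and application to the asymptotics of its total
  length.
\newblock {\em Adv. in Appl. Probab.}, 53:537--574, 2021.
\newblock Numbering as in arXiv:1612.03715.

\bibitem{ap}
D.~Aldous and L.~Popovic.
\newblock A critical branching process model for biodiversity.
\newblock {\em Adv. in Appl. Probab.}, 37:1094--1115, 2005.

\bibitem{bd}
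H.~Bi and J.-F. Delmas.
\newblock Total length of the genealogical tree for quadratic stationary
  continuous-state branching processes.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.},
  52:1321--1350, 2016.

\bibitem{bg}
C.~J. Burden and R.~C. Griffiths.
\newblock Coalescence and sampling distributions for {F}eller diffusions.
\newblock {\em Theor. Popul. Biol.}, 155:67--76, 2024.
\newblock arXiv:2210.12894.

\bibitem{cd}
Y.-T. Chen and J.-F. Delmas.
\newblock Smaller population size at the {MRCA} time for stationary
  branching processes.
\newblock {\em Ann. Probab.}, 40:2034--2068, 2012.

\bibitem{dlg02}
T.~Duquesne and J.-F. Le~Gall.
\newblock Random trees, {L}\'evy processes and spatial branching
  processes.
\newblock {\em Ast\'erisque}, 281, 2002.

\bibitem{dlg05}
T.~Duquesne and J.-F. Le~Gall.
\newblock Probabilistic and fractal aspects of {L}\'evy trees.
\newblock {\em Probab. Theory Related Fields}, 131:553--603, 2005.

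\bibitem{k}
J.~F.~C. Kingman.
\newblock The coalescent.
\newblock {\em Stochastic Process. Appl.}, 13:235--248, 1982.

\bibitem{pww}
P.~Pfaffelhuber, A.~Wakolbinger, and H.~Weisshaupt.
\newblock The tree length of an evolving coalescent.
\newblock {\em Probab. Theory Related Fields}, 151:529--557, 2011.

\bibitem{stw}
I.~W. Saunders, S.~Tavar\'e, and G.~A. Watterson.
\newblock On the genealogy of nested subsamples from a haploid
  population.
\newblock {\em Adv. in Appl. Probab.}, 16:471--491, 1984.

\end{thebibliography}

\end{document}
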